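\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\fin}{\Subset}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\asdimeins}{\operatorname{asdim}^{+1}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\dimnuceins}{\dim_{\mathrm{nuc}}^{+1}}
\newcommand{\dimrok}{\dim_{\mathrm{Rok}}}
\newcommand{\dimrokeins}{\dim_{\mathrm{Rok}}^{+1}}
\newcommand{\amdim}{\dim_{\mathrm{am}}}
\newcommand{\amdimeins}{\dim_{\mathrm{am}}^{+1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
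\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{questione}{Question}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection\Alph{equation}}

\title[Rokhlin dimension and hereditary subalgebras]{Rokhlin dimension, hereditary subalgebras and the nuclear dimension of crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Szab\'o, Wu and Zacharias that bounds the nuclear dimension of a twisted crossed product by a residually finite group in terms of Rokhlin dimension. We obtain the same constant, for arbitrary cocycle actions on arbitrary \cstar-algebras. The proof rests on one observation: a finitely supported family of orthogonal positive elements, indexed by the group, determines a subalgebra of the crossed product that is isomorphic to a hereditary subalgebra of a matrix algebra over the coefficients. This replaces the construction of order zero maps from Rokhlin towers. It also gives the analogous bound in terms of amenability dimension, which answers a question of the same authors.
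\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Finite nuclear dimension \cite{WZ} is a central hypothesis in the classification of nuclear \cstar-algebras, and crossed products are among the examples for which one most wants to verify it. Rokhlin dimension was introduced for this purpose by Hirshberg, Winter and Zacharias \cite{HWZ}. They proved that finite nuclear dimension survives the passage to the crossed product when a finite group or $\mathbb{Z}$ acts with finite Rokhlin dimension. Szab\'o \cite{Szabo} treated $\mathbb{Z}^m$. Szab\'o, Wu and Zacharias then found the statement for all residually finite groups, in which the group contributes the asymptotic dimension of a box space. Their main theorem \cite[Theorem B]{SWZ} reads as follows, where a superscript $+1$ means that $1$ is added to the dimension (see Theorem~\ref{main}):

\begin{thmintro}\label{intro main}
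Let $G$ be a countable, residually finite group with a regular approximation $\sigma$. For any cocycle action $(\alpha,w)$ of $G$ on a \cstar-algebra $A$,
\[
\dimnuceins(A\rtimes_{\alpha,w}G)\leq \asdimeins(\square_\sigma G)\cdot\dimrokeins(\alpha,\sigma)\cdot\dimnuceins(A).
\]
\end{thmintro}

The proof in \cite{SWZ} follows the scheme of \cite{HWZ,Szabo}. One deduces from property A of the box space that $G$ is amenable, and compresses the regular representation to matrix algebras over $A$. One then approximates the matrix entries through finite dimensional algebras, and chooses Rokhlin towers that commute with these approximations. Finally, one checks that the towers define order zero maps into the sequence algebra of the crossed product, estimates the composition of all the maps, and lifts the result. For flows, Hirshberg, Szab\'o, Winter and Wu \cite{HSWW} obtain the order zero maps from the functoriality of crossed products. Cao, Fang and Wu \cite[6.3]{CFW} have recently unified the two results in the setting of residually compact groups, for genuine actions on separable \cstar-algebras. Our starting point is the following:

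\begin{questione}
Which properties of Rokhlin towers does Theorem~\ref{intro main} really need, and at which step?
\end{questione}

It turns out that the control of dimension comes from orthogonality alone. Let $S\subset G$ be finite and let $(x_t)_{t\in S}$ be \emph{any} pairwise orthogonal positive contractions in $A$. If $u_t$ denote the canonical unitaries, then the row $v=(x_tu_t)_{t\in S}$ satisfies $v^*v\in M_S(A)$. By polar decomposition, the subalgebra $\overline{vM_S(A)v^*}$ of the crossed product is a copy of a hereditary subalgebra of $M_S(A)$. Its nuclear dimension is therefore at most that of $A$. Moreover, it contains the range of the completely positive contraction
\[
au_g\longmapsto\sum_{t}x_{gt}\,au_g\,x_t .
\]
So it suffices to approximate the identity by a sum of boundedly many such maps. This is a condition inside $A$, and for suitably weighted Rokhlin towers it follows from a single identity.

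In this way we never have to construct an order zero map into the crossed product or lift one from a sequence algebra. The towers need not commute with any approximation of $A$. Amenability of $G$ and the reduced crossed product play no role, and the cocycle enters the calculations only through the relation \eqref{grading}. In exchange we use one general fact from the paper that introduced nuclear dimension, namely that it does not increase under passage to matrix algebras and hereditary subalgebras (Proposition~\ref{hereditary}). The rest is proved here from basic \cstar-algebra theory, and only definitions are taken from \cite{SWZ}.

The same observation settles a further point. Guentner, Willett and Yu \cite{GWY} bounded the nuclear dimension of the crossed product of a free topological action in terms of what is called amenability dimension in \cite{SWZ}. Szab\'o, Wu and Zacharias defined this invariant for all cocycle actions and asked, after \cite[8.5]{SWZ},\footnote{Numbered references to \cite{SWZ} follow the arXiv version with an unnumbered introduction. In the journal version the section numbers are larger by one.} how far the bound extends to noncommutative coefficients. We show that it always holds (see Theorem~\ref{amdim theorem}):

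\begin{thmintro}\label{intro amdim}
For any cocycle action $(\alpha,w)$ of a countable group $G$ on a \cstar-algebra $A$,
\[
\dimnuceins(A\rtimes_{\alpha,w}G)\leq\amdimeins(\alpha)\cdot\dimnuceins(A).
\]
\end{thmintro}

Several ingredients have precedents. The completely positive maps above are those of Exel's approximation property \cite{Exel}. Bounding nuclear dimension by factoring through a few algebras of known dimension is the strategy of \cite{GWY}, \cite{HW} and \cite[Section 6]{Kerr}. For commutative $A$, our subalgebras are close relatives of the tower algebras used by Kerr. For finite group actions with the Rokhlin property, matrix algebras over corners and over hereditary subalgebras of $A$ appear in \cite{OP} and \cite{Santiago}. From \cite{SWZ} we borrow the idea of multiplying Rokhlin towers by slowly varying functions, as in the proof of \cite[6.2]{SWZ}, and our Lemma~\ref{sections} is a variant of one implication in \cite[2.13]{SWZ}. A row similar to $v$ also implements the order zero maps in the proof of \cite[5.2]{SWZ}. What is new, to our knowledge, is Lemma~\ref{key}, which assumes neither centrality nor equivariance, and its use in place of those maps.

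Section~\ref{sec:prelim} collects definitions and two standard facts. Section~\ref{sec:box} extracts what we need from the box space, and Section~\ref{sec:families} contains the main observation. Theorem~\ref{intro main} is proved in Section~\ref{sec:rokhlin}. Theorem~\ref{intro amdim}, which is not needed for it, is proved in Section~\ref{sec:amdim}.

\section{Preliminaries}\label{sec:prelim}

\begin{nota}
The following conventions are in force.
\begin{itemize}
\item $A$ is a \cstar-algebra, not assumed unital or separable, and $G$ is a countable discrete group.
\item $F\fin X$ means that $F$ is a finite subset of $X$. The closed unit ball of $A$ is $A_1$.
\item For a finite set $S$, the algebra $M_S(A)=M_S\otimes A$ consists of the matrices over $A$ indexed by $S$. The matrix units are $e_{t,t'}$.
\item ``c.p.c.'' stands for completely positive and contractive. Such a map has order zero if it preserves orthogonality of positive elements.
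\end{itemize}
\end{nota}

\begin{defi}[cf.~\cite{PR}]
A cocycle action $(\alpha,w):G\curvearrowright A$ consists of automorphisms $\alpha_g$ and unitary multipliers $w(g,h)$ of $A$ such that
\[
\alpha_g\circ\alpha_h=\operatorname{Ad}(w(g,h))\circ\alpha_{gh},\qquad
\alpha_g(w(h,t))w(g,ht)=w(g,h)w(gh,t),
\]
normalized by $\alpha_1=\mathrm{id}$ and $w(1,g)=w(g,1)=\eins$. The full twisted crossed product $A\rtimes_{\alpha,w}G$ is the closed span of elements $au_g$ with $a\in A$ and $g\in G$, where the $u_g$ are unitary multipliers. It is universal for the relations $u_gau_g^*=\alpha_g(a)$ and $u_gu_h=w(g,h)u_{gh}$. In particular,
\begin{equation}\label{grading}
u_{gt}^*\,au_g\,u_t=\alpha_{gt}^{-1}\big(aw(g,t)\big)\in A\quad\text{for all } a\in A \text{ and } g,t\in G.
\end{equation}
\end{defi}

\begin{defi}[see {\cite[2.1]{WZ}}]\label{dimnuc}
We have $\dimnuc(A)\leq r$ if for all $F\fin A$ and $\eps>0$ there are finite dimensional \cstar-algebras $\CF_0,\dots,\CF_r$, c.p.c.\ maps $\psi_k:A\to\CF_k$ and c.p.c.\ order zero maps $\phi_k:\CF_k\to A$ with $\|a-\sum_{k=0}^r\phi_k\psi_k(a)\|\leq\eps$ for all $a\in F$.
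\end{defi}

This is the only result on nuclear dimension that we shall use:

\begin{prop}[see {\cite[2.3(ii) and 2.5]{WZ}}]\label{hereditary}
If $S$ is a finite set and $C$ is a hereditary \cstar-subalgebra of $M_S(A)$, then $\dimnuc(C)\leq\dimnuc(A)$.
\end{prop}

We also need a well-known lifting fact, whose proof we recall.

\begin{lemma}[cf.~\cite{Loring}]\label{lifting}
Let $P\to Q$ be a surjective $*$-homomorphism of \cstar-algebras. Pairwise orthogonal positive contractions $f_1,\dots,f_N\in Q$ lift to pairwise orthogonal positive contractions in $P$.
\end{lemma}
\begin{proof}
Put $f=f_2+\dots+f_N$ and lift $f_1-f$ to a self-adjoint contraction $h$. Then $h_+$ lifts $f_1$. The algebra $\overline{h_-Ph_-}$ is orthogonal to $h_+$ and maps onto $\overline{fQf}$, which contains $f_2,\dots,f_N$. Now use induction on $N$.
\end{proof}

\section{Box spaces and local sections}\label{sec:box}

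In this section, we turn a cover of the box space into slowly varying weights on one finite quotient of $G$. Each weight comes with a choice of coset representatives that is locally equivariant on its support.

\begin{defi}[cf.~{\cite[2.3, 2.5, 2.6]{SWZ}}]
A \emph{regular approximation} of $G$ is a decreasing sequence $\sigma=(G_n)_n$ of finite-index subgroups such that for each $g\neq1$, some $G_n$ contains no conjugate of $g$. Equivalently, each $g\neq 1$ acts without fixed points on $G/G_n$ for all large $n$.

Fix a proper, right-invariant metric on $G$ and let $|g|$ be the distance from $g$ to $1$. Then $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$, and the quotient metric on $G/G_n$ is
\[
\dist(y,z)=\min\{|g| : gy=z\}.
\]
The \emph{box space} $\square_\sigma G$ is the disjoint union of the spaces $G/G_n$, with a metric that extends the quotient metrics and for which the distances between different quotients tend to infinity.
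\end{defi}

A metric space has asymptotic dimension at most $s$ if for every $R>0$ it has a uniformly bounded cover $\CU_0\cup\dots\cup\CU_s$ such that distinct members of the same $\CU_j$ have distance greater than $R$. See \cite[Theorem 19]{BD} for the usual equivalent formulations.

\begin{lemma}[cf.~{\cite[2.13]{SWZ}}]\label{sections}
Let $\sigma=(G_n)_n$ be a regular approximation with $\asdim(\square_\sigma G)\leq s$, and let $M\fin G$ and $\eps>0$. Then for some $n$, writing $X=G/G_n$, there are maps $\xi=(\xi_0,\dots,\xi_s):X\to[0,1]^{s+1}$ and $\tau_0,\dots,\tau_s:X\to G$ such that for all $y\in X$, $g\in M$ and $j=0,\dots,s$:
\begin{enumerate}
\item[(a)] $1-\eps\leq\langle\xi(gy),\xi(y)\rangle\leq1$;
\item[(b)] $\tau_j(y)$ belongs to the coset $y$;
\item[(c)] if $\xi_j(gy)\xi_j(y)\neq0$, then $\tau_j(gy)=g\tau_j(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $R>0$ with $|g|\leq R$ and $\sqrt{s+1}\,|g|\leq\eps R$ for all $g\in M$. Take a cover $\CU_0\cup\dots\cup\CU_s$ of $\square_\sigma G$ as above for $3R$, and let $L$ bound the diameters of its members. Choose $n$ so that no $h\neq1$ with $|h|\leq2L+3R$ fixes a point of $X=G/G_n$. Restrict the cover to $X$ and discard empty sets.

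Using the Euclidean norm and the convention $\dist(y,\emptyset)=\infty$, put
\[
\eta_j(y)=\max\Big\{0,\;1-\tfrac1R\dist\big(y,\textstyle\bigcup\CU_j\big)\Big\},\qquad \xi(y)=\eta(y)/\|\eta(y)\|.
\]
Here $\|\eta(y)\|\geq1$ because the families cover $X$. Normalization is $1$-Lipschitz on vectors of norm at least one, and each $\eta_j$ is $\frac1R$-Lipschitz. So for $g\in M$ we get (a):
\[
0\leq 1-\langle\xi(gy),\xi(y)\rangle\leq\|\xi(gy)-\xi(y)\|\leq\|\eta(gy)-\eta(y)\|\leq\eps.
\]

For each member $U$ of the cover, pick $t_U\in G$ with $t_UG_n\in U$. Fix $j$. If $\xi_j(y)\neq0$, then $\dist(y,U)<R$ for exactly one $U\in\CU_j$. Write $y=h_yt_UG_n$ with $|h_y|\leq L+R$, and set $\tau_j(y)=h_yt_U$. If $\xi_j(y)=0$, let $\tau_j(y)$ be any element of $y$. Then (b) holds.

In the situation of (c), the members of $\CU_j$ assigned to $y$ and $gy$ have distance less than $3R$, so they are the same set $U$. The element $h_{gy}^{-1}gh_y$ then fixes $t_UG_n$ and has length at most $2L+3R$. Hence it is trivial, which is (c).
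\end{proof}

\section{Orthogonal families and subalgebras of the crossed product}\label{sec:families}

In this section, we prove the main observation and deduce a criterion for finite nuclear dimension. We fix an arbitrary cocycle action $(\alpha,w):G\curvearrowright A$ and write $B=A\rtimes_{\alpha,w}G$.

\begin{defi}
An \emph{orthogonal family} is a family $(x_t)_{t\in G}$ of pairwise orthogonal positive contractions in $A$, of which only finitely many are non-zero.
\end{defi}

\begin{lemma}\label{key}
For every orthogonal family $(x_t)_{t\in G}$, there are a \cstar-subalgebra $C\subset B$ with $\dimnuc(C)\leq\dimnuc(A)$ and a c.p.c.\ map $\Phi:B\to C$ with
\begin{equation}\label{Phi}
\Phi(au_g)=\sum_{t\in G}x_{gt}\,au_g\,x_t\quad\text{for all } a\in A \text{ and } g\in G.
\end{equation}
\end{lemma}
\begin{proof}
Represent $B$ faithfully and non-degenerately on a Hilbert space $\CH$. Choose a non-empty $S\fin G$ outside of which the family vanishes, and consider the row $v=(x_tu_t)_{t\in S}:\CH^S\to\CH$. By orthogonality,
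\[
v^*v=\sum_{t\in S}e_{t,t}\otimes\alpha_t^{-1}(x_t^2)\in M_S(A).
\]
Let $v=z|v|$ be the polar decomposition. Since $z^*z|v|=|v|$, the map $c\mapsto zcz^*$ is a $*$-isomorphism from the hereditary subalgebra $\overline{|v|M_S(A)|v|}$ of $M_S(A)$ onto
\[
C=\overline{vM_S(A)v^*}\subset B.
\]
Thus $\dimnuc(C)\leq\dimnuc(A)$ by Proposition~\ref{hereditary}.

Let $\lambda$ be the left regular representation of $G$. The operators $\eins\otimes a$ and $\lambda_g\otimes u_g$ on $\ell^2(G)\otimes\CH$ satisfy the defining relations of $B$, so there is a representation $\pi$ of $B$ with $\pi(au_g)=\lambda_g\otimes au_g$. Define $V:\CH\to\ell^2(G)\otimes\CH$ by $V\zeta=\sum_t\delta_t\otimes x_t\zeta$. Then $V^*V=\sum_tx_t^2\leq\eins$, so $\Phi=V^*\pi(\,\cdot\,)V$ is c.p.c., and it satisfies \eqref{Phi}. A summand in \eqref{Phi} vanishes unless $t,gt\in S$, and in that case
\[
x_{gt}\,au_g\,x_t=v\big(e_{gt,t}\otimes u_{gt}^*au_gu_t\big)v^*,
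\]
which lies in $C$ by \eqref{grading}. Hence $\Phi(B)\subset C$.
\end{proof}

\begin{prop}\label{criterion}
Let $m\geq1$. Suppose that for all $F\fin A_1$, $M\fin G$ and $\eps>0$, there are orthogonal families $x^{(1)},\dots,x^{(m)}$ with
\begin{equation}\label{AP}
\Big\|a-\sum_{i=1}^m\sum_{t\in G}x^{(i)}_{gt}\,a\,\alpha_g(x^{(i)}_t)\Big\|\leq\eps\quad\text{for all } a\in F \text{ and } g\in M.
\end{equation}
Then $\dimnuceins(B)\leq m\cdot\dimnuceins(A)$.
\end{prop}
\begin{proof}
We may assume $r=\dimnuc(A)<\infty$. Let $\Omega\fin B$ and $\delta>0$. If $\Phi_i:B\to C_i$ is the map associated to $x^{(i)}$ by Lemma~\ref{key}, then the norm in \eqref{AP} equals $\|au_g-\sum_i\Phi_i(au_g)\|$. The elements $au_g$ span a dense subspace of $B$, and $\|\sum_i\Phi_i\|\leq m$. So we can choose the families in such a way that $\|b-\sum_i\Phi_i(b)\|\leq\delta$ for all $b\in\Omega$.

Apply Definition~\ref{dimnuc} to $\Phi_i(\Omega)\fin C_i$ with tolerance $\delta/m$, and call the resulting maps $\psi_{i,k}$ and $\phi_{i,k}$, for $k=0,\dots,r$. The $m(r+1)$ pairs $(\psi_{i,k}\circ\Phi_i,\ \phi_{i,k})$ then satisfy Definition~\ref{dimnuc} for $\Omega\fin B$ with tolerance $2\delta$.
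\end{proof}

\section{Actions with finite Rokhlin dimension}\label{sec:rokhlin}

In this section, we prove Theorem~\ref{intro main} by checking \eqref{AP} for weighted Rokhlin towers. We first recall the definition of Rokhlin dimension.

\begin{nota}[cf.~\cite{Kirchberg} and {\cite[Section 4]{SWZ}}]
Let $(\alpha,w):G\curvearrowright A$ be a cocycle action. Call a \cstar-subalgebra $D\subset A$ \emph{admissible} if it is separable and $\alpha_g(D)=w(g,h)D=Dw(g,h)=D$ for all $g,h\in G$. As $G$ is countable, every finite subset of $A$ lies in an admissible subalgebra. With $A_\infty=\ell^\infty(\mathbb{N},A)/c_0(\mathbb{N},A)$, put
\[
F(D,A_\infty)=(A_\infty\cap D')\big/\{x\in A_\infty: xD=Dx=0\}.
\]
This algebra has a unit, represented by any sequential approximate unit of $D$. Applying the $\alpha_g$ termwise induces an action $\tilde\alpha$ on it. For $c\in F(D,A_\infty)$ and $a\in D$, the product $c\cdot a\in A_\infty$ does not depend on the representative of $c$. It satisfies $\|c\cdot a\|\leq\|c\|\|a\|$ and $\eins\cdot a=a$.
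\end{nota}

\begin{defi}[see {\cite[4.4, 4.8]{SWZ}}]\label{dimrok}
Let $\sigma=(G_n)_n$ be a regular approximation of $G$. We have $\dimrok(\alpha,\sigma)\leq d$ if for every $n$ and every admissible $D$, there are c.p.c.\ order zero maps
\[
\phi_0,\dots,\phi_d:\mathcal{C}(G/G_n)\to F(D,A_\infty)
\]
that intertwine the $G$-shift with $\tilde\alpha$ and satisfy $\sum_l\phi_l(\eins)=\eins$.
\end{defi}

\begin{theorem}[cf.~{\cite[5.2]{SWZ}}]\label{main}
Let $G$ be a countable, residually finite group with a regular approximation $\sigma$. For any cocycle action $(\alpha,w)$ of $G$ on a \cstar-algebra $A$,
\[
\dimnuceins(A\rtimes_{\alpha,w}G)\leq \asdimeins(\square_\sigma G)\cdot\dimrokeins(\alpha,\sigma)\cdot\dimnuceins(A).
\]
\end{theorem}
\begin{proof}
There is nothing to prove unless $s=\asdim(\square_\sigma G)$ and $d=\dimrok(\alpha,\sigma)$ are finite. Let $F\fin A_1$, $M\fin G$ and $\eps>0$. Take $X=G/G_n$, $\xi$ and $\tau_j$ from Lemma~\ref{sections}. Take an admissible $D\supset F$ and maps $\phi_l$ as in Definition~\ref{dimrok}. For $y\in X$ with indicator function $\chi_y$, put $f^{(l)}_y=\phi_l(\chi_y)^{1/2}$. For fixed $l$ these are pairwise orthogonal positive contractions, and
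\begin{equation}\label{towers}
\tilde\alpha_g(f^{(l)}_y)=f^{(l)}_{gy},\qquad\sum_{l=0}^d\sum_{y\in X}(f^{(l)}_y)^2=\eins.
\end{equation}
The algebra $F(D,A_\infty)$ is a quotient of the algebra of bounded sequences in $A$ that asymptotically commute with $D$. By Lemma~\ref{lifting}, we can represent each $f^{(l)}_y$ by a sequence $(f^{(l)}_{y,k})_k$ of positive contractions so that $f^{(l)}_{y,k}f^{(l)}_{z,k}=0$ for $y\neq z$.

For each $k$, we define $(s+1)(d+1)$ orthogonal families by
\[
x^{(j,l)}_t=\begin{cases}\xi_j(y)f^{(l)}_{y,k}&\text{if } t=\tau_j(y) \text{ with } y\in X,\\ 0&\text{if } t\notin\tau_j(X).\end{cases}
\]
For $a\in F$ and $g\in M$, we claim that
\begin{equation}\label{identity}
\sum_{j,l}\sum_{t\in G}x^{(j,l)}_{gt}\,a\,\alpha_g(x^{(j,l)}_t)=\sum_{l}\sum_{y\in X}\langle\xi(gy),\xi(y)\rangle\,f^{(l)}_{gy,k}\,a\,\alpha_g(f^{(l)}_{y,k}).
\end{equation}
Indeed, only the indices $t=\tau_j(y)$ contribute on the left, and the corresponding term is $\xi_j(gy)\xi_j(y)f^{(l)}_{gy,k}\,a\,\alpha_g(f^{(l)}_{y,k})$. If $\xi_j(gy)\xi_j(y)\neq0$, this follows from \ref{sections}(c). Otherwise $x^{(j,l)}$ vanishes on one of the cosets $y$ and $gy$ by \ref{sections}(b), and the term is zero.

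By \eqref{towers}, the right-hand side of \eqref{identity}, viewed as a sequence in $k$, represents $c_g\cdot a\in A_\infty$, where
\[
c_g=\sum_l\sum_{y\in X}\langle\xi(gy),\xi(y)\rangle\,(f^{(l)}_{gy})^2.
\]
From \ref{sections}(a) and \eqref{towers} we get $(1-\eps)\eins\leq c_g\leq\eins$, and hence $\|a-c_g\cdot a\|\leq\eps$. So for large $k$, the families $x^{(j,l)}$ satisfy \eqref{AP} with $2\eps$ in place of $\eps$. Proposition~\ref{criterion}, with $m=(s+1)(d+1)$, completes the proof.
\end{proof}

\begin{rem}
The full Rokhlin dimension $\dimrok(\alpha)$ is defined by allowing all finite-index subgroups in Definition~\ref{dimrok}, so it is at least $\dimrok(\alpha,\sigma)$. The second estimate in \cite[5.2]{SWZ}, for finitely generated groups, is therefore the special case in which $\sigma$ defines the standard box space.
\end{rem}

\section{Actions with finite amenability dimension}\label{sec:amdim}

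In this section, we derive Theorem~\ref{intro amdim} from the same criterion. The group need no longer be residually finite.

\begin{defi}[see {\cite[6.1]{SWZ}}]\label{amdim}
A cocycle action $(\alpha,w):G\curvearrowright A$ has $\amdim(\alpha)\leq d$ if for all $F\fin A$, $M\fin G$ and $\delta>0$, there are orthogonal families $\mu^{(0)},\dots,\mu^{(d)}$ such that for all $a\in F$, $g\in M$ and $E\fin G$:
\begin{enumerate}
\item[(a)] $\big\|a-\sum_{l=0}^d\sum_{t\in G}\mu^{(l)}_ta\big\|\leq\delta$;
\item[(b)] $\big\|\sum_{t\in E}\big(\alpha_g(\mu^{(l)}_t)-\mu^{(l)}_{gt}\big)a\big\|\leq\delta$ for each $l$;
\item[(c)] $\big\|\big[\sum_{t\in E}\mu^{(l)}_t,a\big]\big\|\leq\delta$ for each $l$.
\end{enumerate}
\end{defi}

\begin{theorem}\label{amdim theorem}
For any cocycle action $(\alpha,w)$ of a countable group $G$ on a \cstar-algebra $A$,
\[
\dimnuceins(A\rtimes_{\alpha,w}G)\leq\amdimeins(\alpha)\cdot\dimnuceins(A).
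\]
\end{theorem}
\begin{proof}
Assume $d=\amdim(\alpha)<\infty$, and let $F\fin A_1$, $M\fin G$ and $\eps>0$. Let $\kappa(\theta)=\operatorname{sgn}(\theta)|\theta|^{1/2}$ for $\theta\in[-1,1]$. For contractions $a,p,q$ with $p$ and $q$ self-adjoint, we have $\|p^ka-aq^k\|\leq k\|pa-aq\|$. Approximating $\kappa$ by a polynomial, we find $0<\delta\leq\eps$ such that for all such $a,p,q$,
\begin{equation}\label{kappa}
\|pa-aq\|\leq4\delta\quad\Longrightarrow\quad\|\kappa(p)a-a\kappa(q)\|\leq\eps.
\end{equation}
Choose $\mu^{(l)}$ as in Definition~\ref{amdim} for $F\cup F^*$, $M$ and $\delta$, and put $x^{(l)}_t=(\mu^{(l)}_t)^{1/2}$.

Fix $a\in F$, $g\in M$ and $l$, and drop $l$ from the notation. Choose $S\fin G$ with $\mu_t=\mu_{gt}=0$ for $t\notin S$. For $\omega\in\{\pm1\}^S$, consider the self-adjoint contractions
\[
p_\omega=\sum_{t\in S}\omega_t\mu_{gt},\qquad q_\omega=\sum_{t\in S}\omega_t\alpha_g(\mu_t).
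\]
Split $S$ according to the sign of $\omega_t$. Then (c) gives $\|[p_\omega,a]\|\leq2\delta$, and (b) applied to $a^*$ gives $\|a(p_\omega-q_\omega)\|\leq2\delta$. By \eqref{kappa}, it follows that $\|\kappa(p_\omega)^2a-\kappa(p_\omega)a\kappa(q_\omega)\|\leq\eps$. By orthogonality, $\kappa(p_\omega)=\sum_t\omega_tx_{gt}$ and $\kappa(q_\omega)=\sum_t\omega_t\alpha_g(x_t)$, so this says
\[
\Big\|\sum_{t\in G}\mu_ta-\sum_{t,t'\in S}\omega_t\omega_{t'}\,x_{gt}\,a\,\alpha_g(x_{t'})\Big\|\leq\eps.
\]
Averaging over $\omega$ removes the terms with $t\neq t'$. Summing over $l$ and using (a), we see that $x^{(0)},\dots,x^{(d)}$ satisfy \eqref{AP} with $(d+2)\eps$ in place of $\eps$. Proposition~\ref{criterion} now applies with $m=d+1$.
\end{proof}

\begin{rem}
The supports of the families in Definition~\ref{amdim} may depend on $F$. This is an obstacle to the scheme of \cite[5.2]{SWZ}, where the supports determine the approximation of $A$, which in turn determines the set that the towers must commute with. In Proposition~\ref{criterion} the finite dimensional approximations are chosen last, so the problem does not arise.
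\end{rem}

\end{document}
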